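# The class of the locus of smooth plane curves

Claude

*Autonomous unpublished manuscript*

## §1. Introduction

The smooth plane curves of degree $d$ sweep out a subvariety $P_d$ of the moduli space of curves of genus $g=\binom{d-1}{2}$. Can the class of its closure $\overline P_d$ in $\overline M_g$ be written in terms of boundary strata and the classes $\psi$ and $\kappa$? In other words, is it tautological?

This question continues the one that opens [Aluffi-Faber]. It is shown there that, for $d\ge4$, a general linear system of plane curves of codimension 8 maps to $P_d$ with degree
$$P(d)=d^8-1372d^4+7992d^3-15879d^2+10638d .$$
Such a linear system therefore defines the cycle $P(d)\,[\overline P_d]$ in $\overline M_g$. The coefficient is known, and we study the class that it multiplies.

There are good reasons to expect this class to be tautological. The locus $P_d$ has exactly the codimension $2g-3d+6$ predicted by Brill–Noether theory. The analogous loci defined by pencils are tautological [Faber-Pandharipande]. So are the Gromov–Witten classes of $\mathbb P^2$, by localization [Graber-Pandharipande1], and the Abel–Jacobi pull-backs of virtual Brill–Noether classes [Molcho]. For $d=4,5$ the answer is yes, since the whole Chow ring of $\overline M_g$ is then tautological [Canning-Larson]. We prove that the expectation fails in every degree from seven on:

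*For every $d\ge7$, the class of $\overline P_d$ in $H^*(\overline M_g,\mathbb Q)$ is not tautological.*

This is Theorem III, in §3.3. It implies the same statement in the Chow ring. The only degree left undecided is $d=6$.

The closest earlier results concern covers of irrational curves. Loci of such covers were shown to be non-tautological in [Graber-Pandharipande2], [van Zelm], [Lian] and [Arena et al.]. We take from these papers the test that detects the bielliptic locus, namely pairing with holomorphic forms on $\overline M_{1,k}$. Our task is to find the bielliptic locus in the boundary of $\overline P_d$ and to show that nothing else there cancels it. The boundary divisors of $\overline P_5$ were determined in [Deopurkar], but we know of no such description for large $d$, and the proof has to do without one.

In §2 we study the smooth curves that occur in a stable limit of plane curves and are attached to the rest only at separating nodes. We call them *cores*. By degenerating to a double cubic and a multiple flex line, we show that the general bielliptic curve of genus $3d-8$ is a core. The main point is a converse, Theorem II: a family of cores of this genus with as many moduli as the bielliptic locus is either that locus or consists of curves of gonality at most three. To prove it we pass to the limit in the adjunction formula, differentiate the resulting linear equivalence, and apply Castelnuovo's bound.

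In §3 we restrict $[\overline P_d]$ to a boundary divisor and push it forward to $\overline M_{3d-8}$. Since only one node is imposed, the intersection is proper and the resulting cycle is effective. By Theorem II, the test sees only its bielliptic component. This settles even degrees; for odd degrees we split off one more elliptic tail.

We work over $\mathbb C$. Moduli spaces are regarded as stacks, and cycles have rational coefficients.

## §2. Cores of limits of plane curves

Fix $d\ge7$, and put
$$a=3d-8,\qquad b=g-a=\tfrac12(d-3)(d-6)\ge2 .$$

**Definition.** A smooth curve $C$ of genus $\gamma\ge2$ is a *core with $\nu$ tails* if some stable curve in $\overline P_d$ is the union of $C$ and $\nu$ disjoint connected curves, each meeting $C$ at one point. These curves are the *tails*. They may be reducible, and they have positive arithmetic genus.

Let $\mathcal B_\gamma\subset M_\gamma$ be the bielliptic locus. It is irreducible of dimension $2\gamma-2$. We use two standard facts on covers.

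First, by the Riemann–Hurwitz formula, the curves of genus $\gamma$ which are covers of degree $m\ge2$ of a curve of genus $h\ge2$ depend on at most
$$2\gamma-2-(2m-3)(h-1)\le2\gamma-3\tag{1}$$
moduli.

Second, suppose that two maps of degrees $m_1,m_2$, to curves of genera $h_1,h_2$, generate the function field of $C$. Then the Castelnuovo–Severi inequality gives
$$\gamma\le m_1h_1+m_2h_2+(m_1-1)(m_2-1).\tag{2}$$
In particular, a bielliptic curve of genus at least 5 does not have gonality $\le3$.

### §2.1. Adjunction in the limit

The map $\varphi$ in the next lemma is an aspect of a limit linear series, in the sense of [Eisenbud-Harris].

**Lemma 2.1.** *Let $C$ be a core with tails of arithmetic genera $g_i$ attached at points $p_i$. There are a nondegenerate map $\varphi:C\to\mathbb P^2$, with $d_0=\deg\varphi^*\mathcal O(1)\le d$, and an effective divisor $B$ of degree $d-d_0$, such that*
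$$K_C+\sum_i2g_i\,p_i\ \sim\ (d-3)\bigl(\varphi^*\mathcal O(1)+B\bigr).\tag{3}$$
*If $d_0=d$ and $\varphi$ is birational onto its image, then $\varphi$ is injective and $\varphi(C)$ is smooth away from the points $\varphi(p_i)$.*

*Proof.* Choose a smooth plane curve over $\mathbb C((t))$ with the given stable limit, and let $\mathcal X$ be its minimal regular model. The central fiber is reduced. It consists of $C$ and of connected curves $T_i$ of arithmetic genus $g_i$, meeting $C$ at $p_i$.

Extend $\mathcal O(1)$ to a line bundle $\mathcal L$ on $\mathcal X$. The linear forms which are regular at the generic point of $C$ form a free $\mathbb C[[t]]$-module of rank 3. A basis of this module restricts to three linearly independent rational sections on $C$. After twisting $\mathcal L$ by a vertical divisor, we may assume that the three sections are regular and do not all vanish on any component. They define $\varphi$, and $e_i=\deg\mathcal L|_{T_i}\ge0$.

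By adjunction on the generic fiber, the relative dualizing sheaf is $\mathcal L^{d-3}(V)$ for a vertical divisor $V$ not containing $C$. Write $V|_C=\sum v_ip_i$. Then $V\cdot T_i=-v_i$, so taking degrees on $T_i$ gives
$$2g_i-1=(d-3)e_i-v_i .$$
Restricting to $C$ now gives
$$K_C+\sum2g_ip_i\sim(d-3)\Bigl(\mathcal L|_C+\sum e_ip_i\Bigr).$$
This is (3), with $B$ the sum of $\sum e_ip_i$ and the base divisor of the three sections on $C$.

If $B=0$, the sections have no common zeros. They map $\mathcal X$ onto the closure of the plane curve, contracting the $T_i$. If moreover $\varphi$ is birational, this closure is a hypersurface with reduced central fiber, and hence is normal. By Zariski's main theorem, the map has connected fibers and is an isomorphism away from the $T_i$. The last assertion follows. ∎

### §2.2. Bielliptic cores

**Proposition 2.2.** *The general bielliptic curve of genus $a$ is a core with one tail.*

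*Proof.* A bielliptic curve $C\to E$ of genus $a$ is given by an equation $w^2=\Delta$, where $\Delta$ is a section of the square of a line bundle of degree $3(d-3)$ on $E$. This line bundle is $\mathcal O(3(d-3)p)$ for some $p\in E$. Embed $E$ by $|3p|$ as a cubic $G=0$, with flex line $L=0$ at $p$. Then $\Delta\in H^0(\mathcal O_E(2d-6))$, and for general $C$ we may assume $\Delta(p)\ne0$.

Since $H^1(\mathcal O_E(9p))=0$, there is a section $\alpha$ of $\mathcal O_E(d-3)$ whose square agrees with $\Delta$ on the divisor $3(d-6)p$. Thus
$$\Delta=\alpha^2-4L^{d-6}\beta,\qquad\beta\in H^0(\mathcal O_E(d)).$$
Lift $\alpha,\beta$ to forms $A,A'$, and let $\Phi$ define a smooth curve of degree $d$. The curve
$$L^{d-6}G^2+tAG+t^2A'+t^3\Phi=0\tag{4}$$
is smooth for general $t$.

Let $\xi$ be the fiber coordinate on the total space of $\mathcal O_{\mathbb P^2}(3)$. Consider in this total space the family $\mathcal U$ over $\mathbb C[[t]]$ defined by
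$$G=t\xi,\qquad L^{d-6}\xi^2+A\xi+A'+t\Phi=0 .$$
Its generic fiber is the curve (4). Its central fiber $U$ is the curve $L^{d-6}\xi^2+\alpha\xi+\beta=0$ over $E$.

Over $E\setminus\{p\}$, the substitution $w=2L^{d-6}\xi+\alpha$ identifies $U$ with $C$. Over $p$ the curve $U$ has one point, where it is étale over $E$ because $\alpha(p)\ne0$. So $U$ is $C$ minus one point, and $\mathcal U$ is smooth over the base.

Make a base change so that the stable model exists, and complete $\mathcal U$ to a regular proper model. The map to the stable model contracts only rational components of the central fiber, and these are disjoint from $\mathcal U$. Hence $U$ is an open subset of the stable limit.

The closure of $U$ in the limit has only one additional point, with only one branch there. So this closure is the smooth curve $C$, and it meets the rest of the limit in at most one point. Since $a<g$, there is exactly one tail. ∎

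The next lemma is needed only for odd degrees.

**Lemma 2.3.** *Let $C$ be a bielliptic curve of genus $\gamma=3d-9$. There are only finitely many $q\in C$ for which $C$ is a core with either a single tail, attached at $q$, or two tails, one of which has genus one and is attached at $q$.*

*Proof.* Let $\pi:C\to E$ be the double cover and $\iota$ its involution. Let $p$ be the attaching point of the second tail, and put $p=q$ if there is only one tail.

Since $\gamma>d+1$, inequality (2) shows that every function of degree at most $d$ on $C$ comes from $E$. So the map $\varphi$ of Lemma 2.1 factors through $\pi$. In particular $d_0\ge6$ and $\deg B\le d-6$. As $2b=(d-3)(d-6)$, relation (3) shows that the divisor
$$\Xi=\sum n_zz=2q+(d-3)\bigl((d-6)p-B\bigr)$$
satisfies $\Xi\sim\iota\Xi$.

Suppose that this holds along a one-parameter family of triples $(q,p,B)$ in which $q$ moves. Differentiating the Abel–Jacobi map gives
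$$\sum n_z\,\eta(\dot z)=0$$
for every anti-invariant holomorphic form $\eta$. Such forms correspond to the sections of a line bundle of degree $\gamma-1$ on $E$. The points of $\Xi$ have at most $d-4\le\gamma-2$ images in $E$, and these impose independent conditions on the sections.

At a general value of the parameter, $q$ is unramified. We may choose $\eta$ nonzero at $q$ and zero over all the other image points. This gives $n_q=n_{\iota q}$. But $n_q\equiv2$ and $n_{\iota q}\equiv0$ modulo $d-3$, and $d-3\ge4$. This is a contradiction. ∎

### §2.3. Birational maps

For the rest of §2 we assume that
$$(\gamma,\nu)=(3d-8,\,1),\quad\text{or}\quad d\text{ is odd and }(\gamma,\nu)=(3d-9,\,2).\tag{5}$$

**Lemma 2.4.** *The cores of genus $\gamma$ with at most $\nu$ tails for which $\varphi$ is birational onto its image depend on at most $2\gamma-3$ moduli.*

*Proof.* Consider an irreducible family of the image curves. At a general member, its tangent space injects into $H^0(N)$, where $N$ is the normal sheaf of $\varphi$ modulo torsion [Harris-Morrison, §3B]. If $\mu_z$ is the multiplicity of the branch at $z\in C$, then
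$$\deg N=3d_0+2\gamma-2-\sum(\mu_z-1).$$
In particular $h^0(N)\le3d_0+\gamma-1$. Since $\mathrm{PGL}(3)$ acts with finite stabilizers, there are at most $3d_0+\gamma-9$ moduli. This proves the lemma if $d_0<d$.

Let $d_0=d$. By Lemma 2.1 the image has at most two singular points, both unibranch, of total $\delta$-invariant $\delta=g-\gamma$. We claim that the bound then drops by at least $\min(\delta,3)$. This suffices, because $\delta\ge2$ when $\gamma=3d-8$, and $\delta\ge3$ when $\gamma=3d-9$.

If $\sum(\mu_z-1)\ge3$, the claim follows from the degree of $N$. Otherwise the degree of $N$ accounts for a drop of $\sum(\mu_z-1)$, and the sections of $N$ separate 3-jets at any two points. Write the family locally as $(x_t(s),y_t(s))$, with the singular branch at $s=0$ and $\operatorname{ord}x'\le\operatorname{ord}y'$. Here primes and dots denote derivatives in $s$ and $t$. The section of $N$ determined by a tangent vector is
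$$\sigma=\dot y-(y'/x')\,\dot x .$$

At a triple point, $\dot x$ and $\dot y$ are constant modulo $s^3$. So the 2-jet of $\sigma$ lies in a fixed two-dimensional space. This is one more condition, for a total drop of 3.

At a double point with $\delta$-invariant $j$, we may take $x_t=x_t(0)+s^2$. Then $y_t$ has no odd terms of order less than $2j+1$, so $\sigma$ has no odd terms of order less than $2j-1$. Together with the drop in degree, such a point accounts for at least $\min(j,3)$ conditions. The claim follows. ∎

### §2.4. Multiple covers

Assume in addition that $d\ge8$; by (5), we then have $\gamma\ge2d$. Let $Y\subset M_\gamma$ be an irreducible subvariety of dimension at least $2\gamma-2$. Suppose that its general member $C$ has a map $\pi:C\to D$ of degree $m$ and satisfies a relation
$$K_C\sim\pi^*M+\sum_{z\in S}n_zz ,\tag{6}$$
where $M$ is a line bundle on $D$ and the $n_z$ are integers. Suppose also that we are in one of two cases:

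- **(a)** $D=\mathbb P^1$, $m\ge4$, and $|S|\le d-2m+2$;
- **(b)** $D$ has genus one, $m\ge3$, and $|S|\le d-3m+2$.

Let $R$ be the degree of the ramification divisor of $\pi$. It equals $2\gamma-2+2m$ in case (a), and $2\gamma-2$ in case (b).

The idea is that (6) can persist in so large a family only if a large subseries of the canonical series has very many cusps.

**Lemma 2.5.** *For general $C$ in $Y$ there are a subspace $W\subset H^0(K_C)$ of codimension $c$, an integer $y\ge0$, and a set $\Sigma$ of at least $R-2y$ points of $C$, with the following properties.*

*(i) We have $c+y\le d-1$ in case (a), and $c+y\le d-6$ in case (b).*

*(ii) Each point of $\Sigma$ is either a base point of $W$ of multiplicity at least two, or a zero of the differential of the map defined by $W$.*

*Proof.* Choose a smooth irreducible variety $T$, dominating $Y$, over which the data in (6) vary algebraically. Shrink $T$ so that the ramification profiles, the $n_z$, and all coincidences among the points involved are constant.

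Let $\Gamma\subset D$ be the union of $\pi(S)$ and the branch locus. Give each point of $\Gamma$ a weight: the total ramification over it, plus the number of points of $S$ over it. Let $y$ be the sum of the numbers (weight $-1$), so that
$$|\Gamma|=R+|S|-y .$$
Let $\Sigma$ be the set of ramification points lying over points of weight one. The points of weight at least two have total weight at most $2y$. Hence $|\Sigma|\ge R-2y$.

The moduli space of the triples $(D,M,\Gamma)$ has dimension $|\Gamma|-3$ in case (a), and $|\Gamma|+1$ in case (b). Such a triple determines $C$ up to finitely many choices. So the image of $T$ in this moduli space has dimension at least $2\gamma-2$. Its codimension $c_0$ therefore satisfies
$$c_0+y\le2m+|S|-3\le d-1\quad\text{in case (a)},$$
$$c_0+y\le|S|+1\le d-6\quad\text{in case (b)}.$$

Work at a general point of $T$. Consider the first-order deformations of $(D,M,\Gamma)$ that fix $D$, $M$ and $\Gamma\setminus\pi(\Sigma)$, and move each point $\pi(r)$, $r\in\Sigma$, with velocity $\beta_r$. By generic smoothness, the vectors $(\beta_r)$ that are realized by tangent vectors to $T$ form a subspace of codimension at most $c_0$ in $\mathbb C^\Sigma$.

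Fix such a vector. By (6), there is a family of meromorphic sections $\theta$ of $K_C\otimes\pi^*M^{-1}$ with divisor $\sum n_zz$. Differentiate $\theta$ in the direction of the deformation, keeping the image point in $D$ fixed. The logarithmic derivative $u=\dot\theta/\theta$ is a meromorphic function on $C$. It is regular outside $\Sigma$, since there the cover and the divisor of $\theta$ are locally constant to first order.

Near $r\in\Sigma$, trivialize $M$. Write the cover as $x=\beta_rt+s^2$, and write $\theta=w_r(s,t)\,ds$ with $w_r$ a unit. At fixed $x$ we have $\dot s=-\beta_r/2s$. Therefore
$$\dot\theta=-\frac{\beta_r}{2}\,d\Bigl(\frac{w_r}{s}\Bigr)+(\text{a regular form}).$$
For $\eta\in H^0(K_C)$, let $h=\eta/\theta$ near $r$. Integrating by parts gives
$$\operatorname{Res}_r(u\eta)=\frac{\beta_r}{2}\,w_r(0,0)\,\frac{dh}{ds}(r).$$
By the residue theorem, the sum of these numbers over $r\in\Sigma$ is zero.

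Thus the functionals $\eta\mapsto(dh/ds)(r)$, for $r\in\Sigma$, span a space of dimension $c\le c_0$. Their common kernel $W$ satisfies (i) and (ii). ∎

**Proposition 2.6.** *The general member of $Y$ is a double or triple cover of some curve. In case (b) it is a double cover.*

*Proof.* Let $f:C\to\mathbb P^n$ be the map defined by $W$, where $n=\gamma-1-c\ge\gamma-d$. The image has degree at least $n$, so
$$n\deg f\le2\gamma-2 .$$
Since $\gamma\ge2d$, this gives $\deg f\le3$. In case (b) we have $n\ge\gamma-d+5$ and $\gamma\ge3d-9$, which gives $\deg f\le2$. It remains to exclude $\deg f=1$.

Suppose that $\deg f=1$, and let $b_0$ be the degree of the base divisor of $W$. The image has degree $e=2\gamma-2-b_0$. By Lemma 2.5 (ii), its arithmetic genus satisfies
$$p_a\ge\gamma+|\Sigma|-b_0/2 .$$
Castelnuovo's bound for an integral nondegenerate curve [Harris, Chapter III] reads
$$p_a\le\sum_{j\ge1}\max\{0,\ e-1-j(n-1)\}.$$
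The first term of this sum equals $\gamma-1+c-b_0$. The second is at most $1+2c$. Since $c\le d-1$ and $\gamma\ge\max(3d-9,2d)$, the third is at most 9, the fourth is at most 1, and the others vanish.

Hence $p_a\le\gamma+3c+10-b_0$, and so $|\Sigma|\le3c+10$. It follows that
$$R\le|\Sigma|+2y\le3(c+y)+10 .$$
In case (a) this gives $6d-12\le3d+7$. In case (b) it gives $6d-20\le3d-8$. Both inequalities are false for $d\ge8$. ∎

We return to an arbitrary $d\ge7$ and collect the results.

**Theorem II.** *Let $\gamma,\nu$ be as in (5). Let $Y\subset M_\gamma$ be a closed irreducible subvariety of dimension at least $2\gamma-2$, whose general member is a core with at most $\nu$ tails. Then either $Y=\mathcal B_\gamma$, or the curves in $Y$ have gonality at most three.*

*Proof.* Let $C$ be general in $Y$. By (1), it is not a cover of degree at least two of a curve of genus at least two. By Lemma 2.4, the map $\varphi$ is not birational onto its image. Let $S$ consist of the points $p_i$ and the support of $B$, so that $|S|\le d-d_0+2$.

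Suppose that $\varphi$ factors through a cover of degree $m\ge2$ of a curve of genus one. Then $d_0\ge3m$. If $m=2$, then $C$ is bielliptic. If $m\ge3$, then $d\ge9$, and (3) puts us in case (b). By Proposition 2.6, $C$ is then hyperelliptic or bielliptic.

Otherwise, $\varphi$ factors through no such cover, and its image is rational. Let $\pi:C\to\mathbb P^1$ be the map to the normalization of the image, and let $m$ be its degree. Then $d_0\ge2m$. If $m\le3$, we are done. If $m\ge4$, then $d\ge8$ and we are in case (a). So $C$ is a double or triple cover of a curve of genus at most one.

A triple cover of a curve of genus one is impossible here. Indeed, $\pi$ would not factor through it, and (2) would give $\gamma\le2m+1\le d+1$.

Thus $C$ is bielliptic or has gonality at most three. In the first case $Y=\mathcal B_\gamma$, by dimension. ∎

## §3. The class of the locus

We use three properties of tautological classes.

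- They are preserved by products, and by push-forward along forgetful maps.
- Their pull-backs along gluing maps have tautological Künneth decompositions [Graber-Pandharipande2, Proposition 1 and Appendix].
- They include an ample class on each $\overline M_{g,n}$ [Cornalba].

### §3.1. A test for the bielliptic locus

Let $\gamma$ be even, with $\gamma=12$ or $\gamma\ge16$, and put $k=\gamma-1$. There is a nonzero holomorphic $k$-form $\omega$ on $\overline M_{1,k}$, coming from a cusp form of weight $\gamma$ (see [Arena et al., §2]). Let
$$j:\overline M_{1,k}\times\overline M_{1,k}\longrightarrow\overline M_\gamma$$
be the map that glues two curves along their $k$ marked points. For a cycle $z$ of dimension $2\gamma-2$ on $\overline M_\gamma$, set
$$I(z)=\int j^*[z]\cup(\omega\otimes\overline\omega).$$
Apart from the statement on gonality, the next lemma is the argument of [van Zelm] and [Arena et al.].

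**Lemma 3.1.** *(i) If $z$ is tautological in cohomology, then $I(z)=0$.*

*(ii) If $z$ is supported on the boundary, or on the closure of the locus of curves of gonality at most three, then $I(z)=0$.*

*(iii) $I(\overline{\mathcal B}_\gamma)\ne0$.*

*Proof.* (i) The number $I(z)$ depends only on the Künneth component of $j^*[z]$ in $H^k\otimes H^k$. Since $k$ is odd, this component vanishes for a tautological class.

(ii) As $\omega$ has top holomorphic degree, it restricts to zero on every proper subvariety of $\overline M_{1,k}$. For the same reason, $\omega\cup\psi_i=0$ for every $i$. In particular, a cycle supported on the boundary of $\overline M_{1,k}\times\overline M_{1,k}$ pairs to zero with $\omega\otimes\overline\omega$.

Let $z$ be pushed forward from a boundary divisor of $\overline M_\gamma$. By the excess formula in [Graber-Pandharipande2, Appendix], $j^*[z]$ is a sum of classes supported on the boundary and of multiples of classes $\psi_i\otimes1+1\otimes\psi_i$. So $I(z)=0$.

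For the other case, it suffices to show that two smooth curves of genus one, meeting at $k$ points, do not form a limit of curves of gonality at most three. Suppose that they do, and take a corresponding admissible cover of degree at most three of a tree of rational curves. Each of the two components has degree at least two over its image, so the two images are different. Choose a node of the tree separating them. Each of the $k$ connections between the two components contains a point over this node. Hence $k\le3$, a contradiction.

(iii) The restriction of $j^*[\overline{\mathcal B}_\gamma]$ to $M_{1,k}\times M_{1,k}$ is a positive multiple of the diagonal [Arena et al., §1.2]. So $I(\overline{\mathcal B}_\gamma)$ is a nonzero multiple of $\int\omega\wedge\overline\omega$, which is not zero. ∎

### §3.2. Even degrees

For the moment let $d\ge7$ be arbitrary. Consider the gluing map and the projection
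$$\overline M_g\ \xleftarrow{\ \zeta\ }\ \overline M_{a,1}\times\overline M_{b,1}\ \xrightarrow{\ \rho\ }\ \overline M_a .$$
Put $Q=\zeta^{-1}(\overline P_d)$. Every smooth curve in $\rho(Q)$ is a core with one tail.

Locally, $\zeta$ is the inclusion of a Cartier divisor, and $\overline P_d$ is not contained in the boundary. So $Q$ has pure dimension $\dim P_d-1$, and $\zeta^*[\overline P_d]$ is a combination of all the components of $Q$ with positive coefficients.

By Proposition 2.2, some component $Q_0$ of $Q$ satisfies $\rho(Q_0)\supset\overline{\mathcal B}_a$. By Theorem II, $\rho(Q_0)=\overline{\mathcal B}_a$. In particular, the integer $\ell=\dim Q-(2a-2)$ is nonnegative. Choose an ample tautological class $H$ on $\overline M_{a,1}\times\overline M_{b,1}$, and put
$$Z=\rho_*\bigl(H^\ell\cdot\zeta^*[\overline P_d]\bigr).$$

**Lemma 3.2.** *The class $Z$ is represented by an effective cycle of dimension $2a-2$, supported on $\rho(Q)$, in which $\overline{\mathcal B}_a$ has positive coefficient. If $[\overline P_d]$ is tautological, then so is $Z$.*

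*Proof.* Represent a multiple of $H^\ell$ by the intersection of $\ell$ general very ample divisors. This gives an effective cycle. The contribution of $Q_0$ is a positive multiple of $\overline{\mathcal B}_a$, because $H$ has positive degree on the general fiber of $Q_0\to\overline{\mathcal B}_a$. The last assertion follows from the properties listed at the start of §3. ∎

From now on, $Z$ denotes this cycle.

**Proposition 3.3.** *If $d\ge8$ is even, then $Z$ is not tautological.*

*Proof.* Here $a$ is even and at least 16, so §3.1 applies with $\gamma=a$. By Theorem II, every component of $Z$ other than $\overline{\mathcal B}_a$ is of the kind described in Lemma 3.1 (ii). So $I(Z)$ is a positive multiple of $I(\overline{\mathcal B}_a)$, and is not zero. ∎

### §3.3. Odd degrees

Let $d\ge7$ be odd, and put $\gamma=a-1=3d-9$. Then $\gamma$ is one of $12,18,24,\dots$, so §3.1 applies. Let
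$$\varepsilon:\overline M_{\gamma,1}\times\overline M_{1,1}\longrightarrow\overline M_a$$
be the gluing map, with image $\Delta_1$. Choose a general $E_0\in\overline M_{1,1}$, and let $\varepsilon_0$ be the restriction of $\varepsilon$ to $\overline M_{\gamma,1}\times\{E_0\}$. Let $\tau:\overline M_{\gamma,1}\to\overline M_\gamma$ be the forgetful map.

**Proposition 3.4.** *We have $I(\tau_*\varepsilon_0^*Z)\ne0$. In particular, $Z$ is not tautological.*

*Proof.* First let $(C,q,E)$ be a point of $\varepsilon^{-1}(\rho(Q))$, with $C$ smooth. A curve of $\overline P_d$ is then obtained from $C\cup_qE$ by attaching a tail of genus $b$. It is attached at another point of $C$, at a point of $E$, or on a rational bridge inserted at $q$. In each case $C$ is a core with at most two tails, arranged as in Lemma 2.3.

Let $Y$ be a component of $Z$. The class $\varepsilon_0^*[Y]$ is represented by a cycle of dimension $2\gamma-2$ supported on $\varepsilon_0^{-1}(Y)$. Let $c_Y$ be the coefficient of $\overline{\mathcal B}_\gamma$ in the push-forward of this cycle by $\tau$. By Theorem II and Lemma 3.1,
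$$I(\tau_*\varepsilon_0^*[Y])=c_Y\,I(\overline{\mathcal B}_\gamma).$$
It suffices to show that $c_Y\ge0$ for all $Y$, and that $c_Y>0$ for $Y=\overline{\mathcal B}_a$.

Suppose that $Y\not\subset\Delta_1$. Since $E_0$ is general, $\varepsilon_0^{-1}(Y)$ has the expected dimension. All its components therefore appear with positive coefficients, and $c_Y\ge0$.

This applies to $Y=\overline{\mathcal B}_a$. If $C$ is bielliptic of genus $\gamma$ and $q$ is a ramification point, then $C\cup_qE_0$ is an admissible double cover of a curve of arithmetic genus one. It therefore lies in $\overline{\mathcal B}_a$. Thus a component of $\varepsilon_0^{-1}(\overline{\mathcal B}_a)$ dominates $\overline{\mathcal B}_\gamma$, and $c_Y>0$.

Now suppose that $Y\subset\Delta_1$. Write $Y=\varepsilon(Y')$, with $Y'$ irreducible of dimension $2\gamma$. We claim that $c_Y=0$.

If not, then for a general bielliptic $C$ there is a point $q$ with $C\cup_qE_0\in Y$. This curve has a unique preimage under $\varepsilon$, so $(C,q,E_0)\in Y'$. The image of $Y'$ in $\overline M_\gamma$ therefore contains $\overline{\mathcal B}_\gamma$. By Theorem II, it equals $\overline{\mathcal B}_\gamma$.

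The fiber of $Y'$ over a general bielliptic $C$ then has dimension two. Hence it is all of $C\times\overline M_{1,1}$, and every $q\in C$ occurs. This contradicts Lemma 2.3.

Finally, if $Z$ were tautological, then so would be $\tau_*\varepsilon_0^*Z$. This is excluded by Lemma 3.1 (i). ∎

Lemma 3.2 and Propositions 3.3 and 3.4 now give the result announced in the introduction.

**Theorem III.** *Let $d\ge7$ and $g=\binom{d-1}{2}$. The class of the closure of the locus of smooth plane curves of degree $d$ does not lie in the tautological subring of $H^*(\overline M_g,\mathbb Q)$. Consequently it does not lie in the tautological subring of the Chow ring.*

The theorem also separates enumerative classes from virtual ones. Let $\mathcal M\subset\overline M_g(\mathbb P^2,d)$ be the component whose general point is a smooth plane curve. Let $h$ be the divisor class of the maps whose image passes through a given point.

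**Corollary.** *For $d\ge7$, the push-forward of $h^8\cap[\mathcal M]$ to $\overline M_g$ is not tautological, although the push-forward of $h^8\cap[\overline M_g(\mathbb P^2,d)]^{\mathrm{vir}}$ is.*

*Proof.* Isomorphic smooth plane curves of degree $d\ge4$ are projectively equivalent. By [Aluffi-Faber, §3.5], the first class is therefore $P(d)\,[\overline P_d]$, with $P(d)>0$. The second is tautological by virtual localization [Graber-Pandharipande1]; see also the introduction of [Faber-Pandharipande]. ∎

### §3.4. Examples

The table lists the first cases of Theorem III. The last column is the weight of the cusp form that detects the class.

| $d$ | $g$ | codimension of $P_d$ | $a$ | $b$ | weight |
|---|---|---|---|---|---|
| 7 | 15 | 15 | 13 | 2 | 12 |
| 8 | 21 | 24 | 16 | 5 | 16 |
| 9 | 28 | 35 | 19 | 9 | 18 |
| 10 | 36 | 48 | 22 | 14 | 22 |

For $d=7$, the family (4) degenerates to a double cubic together with one of its flex lines. The stable limit is a bielliptic curve of genus 13 with a tail of genus 2. After an elliptic tail is split off, the class is detected by Ramanujan's cusp form of weight 12.

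For $d=6$ the same construction has no line. It produces bielliptic curves of genus 10, and there is no cusp form of weight 10. We do not know whether $[\overline P_6]$ is tautological. Our method also does not decide whether the restriction of $[\overline P_d]$ to the open part $M_g$ is tautological for $d\ge7$.
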